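\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}

\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\begin{document}

\title[Complete families of configurations]
{Complete families of configurations: The odd-dimensional case}
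\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen--Gounelas--Ottem asked for the largest dimension of a complete
subvariety of the configuration space $F(X,n)$ of a smooth projective
variety. If $\dim X=2m+1$, then products of disjoint subvarieties give
$nm$, and they proved that curves of genus at least two always allow one
more dimension. We show that the existence of this extra dimension depends
on $\dim X$ modulo $4$. For every smooth complete intersection of
dimension $3$ modulo $4$, and for every threefold with $b_1=0$ and
$b_2=1$, the answer is $nm$ once $n$ exceeds an explicit bound. For a
smooth cubic threefold, it is $n+1$ when $n=2,3$ and $n$ when $n\geq4$.
For a smooth intersection of two quadrics of dimension $1$ modulo $4$, it
is $nm+1$ for all $n\geq 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

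\subsection{Configuration spaces}

The complete subvarieties of a moduli space record how far its objects can
move without degenerating. A basic example is the configuration space
\[
F(X,n)=\{(x_1,\dots,x_n)\in X^n : x_i\neq x_j \text{ for } i\neq j\}
\]
of a smooth complex projective variety $X$, where the only degenerations
are collisions. For $n\geq2$, denote by $M(X,n)$ the largest dimension of
a complete subvariety of $F(X,n)$.

This number is subtle even for curves. Faber--Looijenga
\cite[Question~11.2]{FL99} asked for which curves $C$ the space $F(C,3)$
contains a complete curve. Recently, Chen--Gounelas--Ottem \cite{CGO26}
proved that $M(C,n)=1$ for every curve of genus at least two and every
$n$. They then posed the problem of determining $M(X,n)$ in higher
dimension \cite[Section~5]{CGO26}.

Suppose that $\dim X=2m+1$. General $m$-dimensional linear sections of $X$
through $n$ distinct points are pairwise disjoint. Taking their product,
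we obtain
\begin{equation}\label{equ:product-bound}
M(X,n)\geq nm,
\end{equation}
see \cite[Lemma~5.1]{CGO26}. Thus curves exceed the product bound by one
for all $n$. The purpose of this article is to study when this persists in
higher dimension.

\subsection{The Hodge-theoretic approach}

\subsubsection{Varieties of Lefschetz type}

We work with the following class of varieties.

\begin{definition}
A smooth complex projective variety $X$ of odd dimension $d=2m+1\geq3$ is
of \emph{Lefschetz type} if $b_k(X)=b_k(\PP^d)$ for all $k\neq d$.
\end{definition}

Examples are all smooth complete intersections of odd dimension at least
three, and all threefolds with $b_1=0$ and $b_2=1$. The latter include the
Fano threefolds of Picard number one. We make no generality assumption on
$X$.

Fix a very ample class $H$, and put $\delta=H^d$. Write
$c_k(X)=\gamma_kH^k$ in rational cohomology. Let $\beta\geq1$ be the
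largest coefficient of the polynomial
\begin{equation}\label{equ:beta}
\sum_{i=0}^{d-1}\beta_iu^i:=\sum_{k=0}^{d-1}\gamma_k\,(u/2)^k(1-u)^{d-1-k}.
\end{equation}

\subsubsection{Disjoint moving cycles}

We first show that for $n\geq 3$, a complete subvariety of dimension
greater than $nm$ is swept out by $n$ pairwise disjoint $m$-cycles moving
over a complete curve $T$. These define classes in the middle cohomology
of $T\times X$, and disjointness forces their Abel--Jacobi components to
have negative pairwise products.

The Hodge--Riemann relations determine the sign of the intersection form
on these components. If $m$ is even, as for curves, the form is negative
definite, and any number of vectors can have negative pairwise products.
If $m$ is odd, the form is positive definite, and the vectors make obtuse
angles. The main point is to keep these angles away from a right angle,
independently of $T$ and of the degrees of the cycles. We achieve this on
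the blow-up of the diagonal, and obtain the following.

\begin{theorem}[Sections \ref{sec:cycles} and \ref{sec:sign}]\label{thm:main}
Let $X$ be of Lefschetz type of dimension $d=2m+1$. Then
$nm\leq M(X,n)\leq nm+1$ for all $n\geq2$. If $d\equiv3\pmod 4$, then
\[
M(X,n)=nm\qquad\text{for all } n>\delta\beta\binom{d}{m}.
\]
\end{theorem}

The threshold depends only on the degree and the Chern classes of $X$.

\subsection{The case of cubic threefolds}

For hypersurfaces in $\PP^4$, Schubert calculus gives a better threshold,
which turns out to be sharp for cubics.

\begin{theorem}[Section \ref{sec:cubic}]\label{thm:cubic}
Let $X\subset\PP^4$ be a smooth hypersurface of degree $\delta\geq3$. Then
$M(X,n)=n$ for all $n>\delta(\delta^2-4\delta+5)/2$. If $\delta=3$, then
\[
M(X,n)=
\begin{cases}
n+1 & \text{for } n=2,3,\\
n & \text{for } n\geq4,
\end{cases}
\]
and the maximum is attained through a general point of $F(X,n)$.
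\end{theorem}

\subsection{Intersections of two quadrics}

The congruence in Theorem~\ref{thm:main} cannot be removed. The behavior
of curves reappears in every dimension congruent to $1$ modulo $4$.

\begin{theorem}[Section \ref{sec:quadrics}]\label{thm:quadrics}
Let $X$ be a smooth complete intersection of two quadrics of dimension
$d=2m+1\geq 5$, with $d\equiv1\pmod4$. Then $M(X,n)=nm+1$ for all
$n\geq2$, and the maximum is attained through a general point of $F(X,n)$.
\end{theorem}

\begin{remark}
We do not treat varieties of even dimension. In particular, the question
of \cite{CGO26} on complete surfaces in $F(S,2)$ for a very general K3
surface $S$ is not addressed. For other varieties of Lefschetz type of
dimension $1$ modulo $4$, such as cubic fivefolds, we do not decide
between the two values $nm$ and $nm+1$.
\end{remark}

\subsection{History of the problem}

The case $n=2$ concerns subvarieties of $X\times X$ disjoint from the
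diagonal. It is related to the positivity of the diagonal, studied by
Lehmann--Ottem \cite{LO18}, and to its contractibility, studied by
Chen--Gounelas \cite{CG26}.

The closest work to ours is \cite[Section~5]{CGO26}. Besides
\eqref{equ:product-bound}, it contains constructions from fibrations and
Albanese maps, and upper bounds for fake projective spaces, fake quadrics
and K3 surfaces. It also shows that $F(X,2)$ is covered by complete
threefolds when $X$ is a general cubic threefold.

We use two ideas from that article. Lemma~\ref{lem:pairs} extends the
computation with the diagonal class in \cite[Example~5.4]{CGO26}. The
construction in Proposition~\ref{prop:triples} applies to triples of lines
the argument given for pairs in \cite[Proposition~5.8]{CGO26}. The
estimate for vectors with obtuse angles in Proposition~\ref{prop:gram} is
the classical simplex bound for spherical codes.

\subsection{Plan}

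In Section~\ref{sec:cycles}, we describe the complete subvarieties which
exceed the product bound. In Section~\ref{sec:sign}, we bound the number
of disjoint moving cycles, and prove Theorem~\ref{thm:main}.
Sections~\ref{sec:cubic} and~\ref{sec:quadrics} treat cubic threefolds and
intersections of two quadrics. We work over $\CC$, subvarieties are
irreducible, and cohomology has rational coefficients.

\section{Complete subvarieties and moving cycles}\label{sec:cycles}

In this section and the next, $X$ is of Lefschetz type of dimension
$d=2m+1$. Thus $H^{2k}(X)=\QQ\cdot H^k$, and the only odd cohomology group
is $H^d(X)$. In particular, cup product with $H$ annihilates $H^d(X)$.

\subsection{Two points}

Denote by $H_1,H_2$ the two pullbacks of $H$ to $X\times X$. The
K\"unneth decomposition of the diagonal is
\begin{equation}\label{equ:diagonal}
[\Delta]=\frac1\delta\sum_{k=0}^dH_1^kH_2^{d-k}+\pi,
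\qquad \pi\in H^d(X)\otimes H^d(X),
\end{equation}
and $H_1\pi=H_2\pi=0$.

\begin{lemma}\label{lem:pairs}
Let $Y\subset F(X,2)$ be a complete subvariety. Then $\dim Y\leq d$. If
equality holds, then both projections of $Y$ to $X$ have images of
dimension at least $m+1$.
\end{lemma}

\begin{proof}
Suppose $\dim Y=d+s$ with $s\geq0$. Every monomial of degree $d+s$ in
$H_1,H_2$ is non-negative on $Y$, and at least one is positive since
$H_1+H_2$ is ample. Hence
\[
\Big(\sum_{k=0}^dH_1^kH_2^{d-k}\Big)(H_1+H_2)^s\cdot Y>0.
\]
As $Y\cap\Delta=\emptyset$, equation \eqref{equ:diagonal} gives
$\pi\,(H_1+H_2)^s\cdot Y\neq0$. This forces $s=0$ and $\pi\cdot Y\neq0$.
Finally, $H^d(X)$ restricts to zero on a subvariety of dimension at most
$m$, so neither projection of $Y$ is contained in one.
\end{proof}

\subsection{Three or more points}

\begin{definition}
Let $T$ be a smooth connected projective curve. A \emph{moving cycle} over
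$T$ is a closed subvariety $\Sigma\subset T\times X$ of dimension $m+1$
which dominates $T$, and whose image in $X$ has dimension $m+1$.
\end{definition}

A moving cycle is flat over $T$ of relative dimension $m$.

\begin{proposition}\label{prop:structure}
Let $n\geq3$, and let $Z\subset F(X,n)$ be a complete subvariety with
$\dim Z>nm$. Then $\dim Z=nm+1$. Furthermore, there are pairwise disjoint
moving cycles $\Sigma_1,\dots,\Sigma_n$ over a curve $T$ such that $Z$ is
the image of $\Sigma_1\times_T\dots\times_T\Sigma_n$ in $X^n$.
\end{proposition}

\begin{proof}
Denote by $Z_i\subset X$ and $Z_{ij}\subset F(X,2)$ the images of $Z$
under the coordinate projections. By generic smoothness, there is a dense
open subset $U\subset Z$ such that for $z\in U$ and all $i\neq j$, the
morphism $Z\to Z_i$ is smooth at $z$, and $Z_{ij}\to Z_i$ is smooth at
$(z_i,z_j)$.

For $z\in U$, let $\Phi_i(z)$ be the unique irreducible component through
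$z$ of the fiber of $Z\to Z_i$. Similarly, let $\{z_i\}\times D_{ij}(z)$
be the unique component through $(z_i,z_j)$ of the fiber of
$Z_{ij}\to Z_i$. With the factors placed in their natural order, we have
\begin{equation}\label{equ:fiber}
\Phi_i(z)\subset\{z_i\}\times\prod_{j\neq i}D_{ij}(z).
\end{equation}

\step{1}{Determine the dimensions}

Since $\dim Z>nm$, there is an index $i$ with $\dim Z_i=m+1+s$ for some
$s\geq0$. Lemma~\ref{lem:pairs} gives $\dim D_{ij}(z)\leq m-s$. By
\eqref{equ:fiber},
\[
\dim Z\leq m+1+s+(n-1)(m-s)=nm+1-(n-2)s.
\]
As $n\geq3$, we conclude that $s=0$, that $\dim Z=nm+1$, and that
$\dim Z_{ij}=d$ for all $j\neq i$. Lemma~\ref{lem:pairs} now shows that
$\dim Z_j\geq m+1$ for all $j$, so the argument applies to every index.
Hence all $Z_i$ have dimension $m+1$, all $D_{ij}(z)$ have dimension $m$,
and \eqref{equ:fiber} is an equality for all $i$.

\step{2}{Construct products inside $Z$}

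Let $i,j,k$ be distinct. By the equality in \eqref{equ:fiber}, replacing
$z_j$ with any point of $D_{ij}(z)$ gives a point of $Z$. Thus
$\{z_k\}\times D_{ij}(z)\subset Z_{kj}$, and comparing dimensions yields
$D_{ij}(z)=D_{kj}(z)$. Denote this common subvariety by $D_j(z)$. It is
determined by the pair $(z_i,z_j)$ for any one index $i\neq j$.

We claim that
\[
P(z):=D_1(z)\times\dots\times D_n(z)\subset Z.
\]
For a general $y\in D_1(z)$, the point $z'=(y,z_2,\dots,z_n)$ lies in $U$.
For $j\geq2$, choosing $i\notin\{1,j\}$ shows that $D_j(z')=D_j(z)$.
Therefore
\[
\{y\}\times\prod_{j\geq2}D_j(z)=\Phi_1(z')\subset Z.
\]
The claim follows by taking the closure.

\step{3}{Construct the moving cycles}

Fix $z\in U$. Since $\dim P(z)<\dim Z$, there is a complete curve in $Z$
through $z$ which is not contained in $P(z)$. Let $T$ be its
normalization, and write $t\mapsto z(t)$ for the map to $Z$.

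For each $j$, choose $i\neq j$, and consider
$T\times_{Z_i}Z_{ij}\subset T\times X$. Whenever $z(t)\in U$, this scheme
is smooth over $T$ of relative dimension $m$ at $(t,z_j(t))$. Let
$\Sigma_j$ be its unique irreducible component containing these points.
It has dimension $m+1$, and its fiber over such a $t$ contains
$D_j(z(t))$. The generic fiber of $\Sigma_j\to T$ is integral and has a
smooth rational point, so it is geometrically integral. Hence the fiber
over a general $t$ equals $D_j(z(t))$.

The product $\Sigma_1\times_T\dots\times_T\Sigma_n$ is flat over $T$ with
irreducible general fiber $P(z(t))$. It is therefore irreducible, and by
Step 2 its image in $X^n$ lies in $Z$. This image is closed and contains
both $P(z)$ and the chosen curve, so it equals $Z$. In particular,
$\Sigma_j$ maps onto $Z_j$, and is a moving cycle.

Finally, all fibers of the $\Sigma_k$ are non-empty. A point of
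$\Sigma_i\cap\Sigma_j$ would thus give a point of $Z$ with two equal
coordinates, which is impossible.
\end{proof}

\section{The number of disjoint moving cycles}\label{sec:sign}

\subsection{The intersection form}

Let $\Sigma$ be a moving cycle over $T$, and let $f\in H^2(T\times X)$ be
the class of a fiber. Consider the positive integers
\[
e=fH^m\cdot\Sigma\qquad\text{and}\qquad h=H^{m+1}\cdot\Sigma.
\]
The K\"unneth decomposition of $[\Sigma]$ reads
\begin{equation}\label{equ:kunneth}
[\Sigma]=\frac e\delta H^{m+1}+\frac h\delta fH^m+a,
\qquad a\in H^1(T)\otimes H^d(X).
\end{equation}
For a second moving cycle $\Sigma'$ over $T$ with invariants $e',h',a'$,
we obtain
\begin{equation}\label{equ:pairing}
\Sigma\cdot\Sigma'=\frac{eh'+e'h}{\delta}+a\cdot a'.
\end{equation}

The class $a$ is of Hodge type $(m+1,m+1)$. It is annihilated by $H$ and
by $f$, hence is primitive for the ample class $H+f$. By the
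Hodge--Riemann relations \cite[Section~6.3.2]{Vo02}, the intersection form
on real primitive classes of this type is definite of sign $(-1)^{m+1}$.

\begin{proposition}\label{prop:gram}
Suppose $m$ is odd. Let $\kappa$ be a constant such that
$\Sigma\cdot\Sigma\leq\kappa eh$ for every moving cycle $\Sigma$. If
$\Sigma_1,\dots,\Sigma_n$ are pairwise disjoint moving cycles over the
same curve, then $n\leq\kappa\delta/2$.
\end{proposition}

\begin{proof}
Let $e_i,h_i,a_i$ be the invariants of $\Sigma_i$, and put
$v_i=a_i/\sqrt{e_ih_i}$. By \eqref{equ:pairing}, we have for $i\neq j$
\[
v_i\cdot v_i\leq\kappa-\frac2\delta,
\qquad
v_i\cdot v_j=-\frac{e_ih_j+e_jh_i}{\delta\sqrt{e_ih_ie_jh_j}}\leq-\frac2\delta.
\]
Since $m$ is odd, the form is positive definite on the span of the $v_i$.
Thus
\[
0\leq\Big(\sum_iv_i\Big)^2
\leq n\Big(\kappa-\frac2\delta\Big)-n(n-1)\frac2\delta
=n\Big(\kappa-\frac{2n}\delta\Big).\qedhere
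\]
\end{proof}

It remains to find such a constant $\kappa$.

\subsection{Self-intersection via the diagonal}

\subsubsection{The associated correspondence}

Consider the two pullbacks of a moving cycle $\Sigma$ to
$T\times X\times X$. They meet along $\Sigma\times_T\Sigma$, which has the
expected dimension $d$ by flatness. Their intersection product is
therefore an effective cycle. Denote by $\Gamma$ its push-forward to
$X\times X$.

\begin{lemma}\label{lem:correspondence}
The effective $d$-cycle $\Gamma$ does not have $\Delta$ as a component.
Furthermore, $\Delta\cdot\Gamma=\Sigma\cdot\Sigma$, and
\[
H_1^kH_2^{d-k}\cdot\Gamma=
\begin{cases}
eh & \text{if } k\in\{m,m+1\},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The projections of $\Gamma$ are supported on the image of $\Sigma$ in $X$,
which has dimension $m+1<d$. This proves the first statement. Both
pullbacks of $[\Sigma]$ restrict to $[\Sigma]$ on $T\times\Delta$, so the
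second follows from the projection formula.

For the last statement, let $p\colon T\times X\to T$ be the projection.
Then
\[
H_1^kH_2^{d-k}\cdot\Gamma
=\int_Tp_*(H^k[\Sigma])\cdot p_*(H^{d-k}[\Sigma]).
\]
The class $p_*(H^k[\Sigma])\in H^{2(k-m)}(T)$ equals $e$ for $k=m$, has
degree $h$ for $k=m+1$, and vanishes otherwise.
\end{proof}

\subsubsection{The blow-up}\label{sss:blow-up}

Let $b\colon B\to X\times X$ be the blow-up of $\Delta$, and let
$\jmath\colon E\to B$ be the exceptional divisor. We omit $b^*$ in front
of $H_1$ and $H_2$. Both restrict to $H$ on $E$. Put $\zeta=-E|_E$. The
key formula \cite[Proposition~6.7(a)]{Fu98} gives
\begin{equation}\label{equ:key}
b^*[\Delta]=\jmath_*\,c_{d-1}\big(T_X|_E/\cO_E(-1)\big)
=\jmath_*\sum_{k=0}^{d-1}\gamma_kH^k\zeta^{d-1-k}.
\end{equation}

Embed $X$ in projective space by $H$. The Pl\"ucker coordinates of the
line through two points generate the ideal of $\Delta$. Hence they define
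a morphism from $B$ to the Grassmannian of lines. Denote by $\cS$ and
$\cQ$ the pullbacks of the universal subbundle and quotient bundle. The
determinant of $\cO(-H_1)\oplus\cO(-H_2)\to\cS$ has divisor $E$, so there
is an exact sequence
\begin{equation}\label{equ:secant}
0\to\cO(-H_1)\to\cS\to\cO(E-H_2)\to0.
\end{equation}
The bundles $\cS^\vee$ and $\cQ$ are globally generated. Their Chern
classes are thus non-negative on effective cycles
\cite[Example~12.1.7]{Fu98}.

\begin{notation}
Write $A=H_1+H_2$ and $\xi=c_1(\cS^\vee)=A-E$. Both classes are nef.
Denote by $\tG$ the strict transform of $\Gamma$ in $B$. By
Lemma~\ref{lem:correspondence}, we have $b_*\tG=\Gamma$, and
$E\cdot\tG$ is an effective cycle on $E$.
\end{notation}

\begin{proposition}\label{prop:self-intersection}
Every moving cycle satisfies
$\Sigma\cdot\Sigma\leq2\beta\binom dm\,eh$.
\end{proposition}

\begin{proof}
On $E$ we have $H=A/2$ and $\zeta=\xi-A$. By \eqref{equ:beta} and
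\eqref{equ:key},
\[
\Delta\cdot\Gamma=\sum_{i=0}^{d-1}\beta_iw_i,
\qquad\text{where } w_i=A^i\xi^{d-1-i}E\cdot\tG\geq0.
\]
Substituting $E=A-\xi$, the sum of the $w_i$ telescopes:
\[
\sum_{i=0}^{d-1}w_i=(A^d-\xi^d)\cdot\tG\leq A^d\cdot\Gamma.
\]
Thus $\Delta\cdot\Gamma\leq\beta A^d\cdot\Gamma$. By
Lemma~\ref{lem:correspondence}, this is the desired inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The lower bound is \eqref{equ:product-bound}. The upper bound $nm+1$ is
Lemma~\ref{lem:pairs} for $n=2$, and Proposition~\ref{prop:structure} for
$n\geq3$.

Now let $d\equiv3\pmod4$, so that $m$ is odd, and let
$n>\delta\beta\binom dm$. In particular, $n\geq3$. If $M(X,n)>nm$, then
Proposition~\ref{prop:structure} produces $n$ pairwise disjoint moving
cycles. Propositions~\ref{prop:gram} and~\ref{prop:self-intersection} give
$n\leq\delta\beta\binom dm$, a contradiction. \qed

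\section{Cubic threefolds}\label{sec:cubic}

\subsection{The upper bound}

We first improve Proposition~\ref{prop:self-intersection} for
hypersurfaces in $\PP^4$, taking $H$ to be the hyperplane class.

\begin{proposition}\label{prop:hypersurface}
Let $X\subset\PP^4$ be a smooth hypersurface of degree $\delta\geq3$. Then
every moving cycle satisfies
\[
\Sigma\cdot\Sigma\leq(\delta^2-4\delta+5)\,eh.
\]
\end{proposition}

\begin{proof}
We have $\gamma_1=5-\delta$ and $\gamma_2=\delta^2-5\delta+10$. Thus
\eqref{equ:key} reads
\[
b^*[\Delta]
=\jmath_*\big((\delta^2-5\delta+10)H^2+(5-\delta)H\zeta+\zeta^2\big).
\]
On the other hand, \eqref{equ:secant} and $c(\cQ)=c(\cS)^{-1}$ give
\[
c_3(\cQ)=\sum_{k=0}^3H_1^k(H_2-E)^{3-k}
=\sum_{k=0}^3H_1^kH_2^{3-k}-\jmath_*(6H^2+4H\zeta+\zeta^2),
\]
as well as $c_2(\cS^\vee)|_E=H^2+H\zeta$. Adding the two displayed
equations, we obtain
\[
b^*[\Delta]+c_3(\cQ)+(\delta-1)\,c_2(\cS^\vee)E
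=\sum_{k=0}^3H_1^kH_2^{3-k}+(\delta-1)(\delta-3)H_1^2E.
\]

We evaluate this identity on $\tG$, using
Lemma~\ref{lem:correspondence}. On the left, the first term gives
$\Sigma\cdot\Sigma$, and the other two are non-negative by
Section~\ref{sss:blow-up}. On the right, the sum gives $2eh$, and
\[
H_1^2E\cdot\tG=H_1^2(A-\xi)\cdot\tG\leq H_1^2A\cdot\Gamma=eh.
\]
Since $(\delta-1)(\delta-3)\geq0$ and
$2+(\delta-1)(\delta-3)=\delta^2-4\delta+5$, the statement follows.
\end{proof}

\subsection{Triples of disjoint lines}

Let $X\subset\PP^4=\PP(\CC^5)$ be a smooth cubic threefold. We recall the
following results of Clemens--Griffiths \cite{CG72}. The lines $L_a$ on
$X$ are parameterized by a smooth connected projective surface $S$, and
they cover $X$. Let $u\colon S\to J$ be an Abel--Jacobi map to the
intermediate Jacobian, which has dimension five. By the tangent bundle
theorem \cite[Theorem~12.37]{CG72}, there is an identification
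$T_0J\cong\CC^5$ under which the differential of $u$ at $a$ has image the
two-dimensional subspace $V_a$ with $L_a=\PP(V_a)$.

\begin{proposition}\label{prop:triples}
A general point of $F(X,3)$ lies on a complete fourfold in $F(X,3)$.
\end{proposition}

\begin{proof}
Consider the sum map
\[
s\colon S^3\to J,\qquad(a,b,c)\mapsto u(a)+u(b)+u(c).
\]
Take two disjoint lines $L_a,L_b$ in a smooth hyperplane section of $X$,
and a line $L_c$ not contained in that hyperplane. Then
$V_a+V_b+V_c=\CC^5$, so $s$ is surjective.

Let $R\subset S^3$ be the closed set of triples in which two of the lines
meet. Since $X$ contains no plane, its plane sections form a family of
curves over a Grassmannian, and their Abel--Jacobi invariant is constant.
If $L_a\neq L_b$ meet, then their span cuts out a residual line $L_{c'}$.
Hence $u(a)+u(b)=u_0-u(c')$ for a fixed $u_0\in J$. If $a=b$, then
$u(a)+u(b)=2u(a)$. In both cases $u(a)+u(b)$ varies in at most two
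dimensions, and therefore $\dim s(R)\leq4$.

It follows that $S^\circ=S^3\setminus s^{-1}(s(R))$ is dense and open.
The products $L_a\times L_b\times L_c$ form an irreducible family covering
$X^3$. Thus a general point of $X^3$ lies on such a product with
$(a,b,c)\in S^\circ$. The fiber of $s$ through this triple is disjoint
from $R$, and each of its components has dimension at least one. Choose a
complete curve in the fiber passing through $(a,b,c)$. The corresponding
products of lines are distinct threefolds in $F(X,3)$, and they sweep out
the required fourfold.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubic}}

Suppose $n\geq3$ and $M(X,n)>n$. Propositions~\ref{prop:structure},
\ref{prop:gram} and~\ref{prop:hypersurface} imply
$n\leq\delta(\delta^2-4\delta+5)/2$. This proves the first statement.

For $\delta=3$ the bound is $n\leq3$. Hence $M(X,n)=n$ for $n\geq4$, and
products of curves attain this dimension through every point. The case
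$n=3$ follows from Proposition~\ref{prop:triples} and the upper bound in
Theorem~\ref{thm:main}. By Step 1 in the proof of
Proposition~\ref{prop:structure}, a complete fourfold in $F(X,3)$ projects
onto a complete threefold in $F(X,2)$. This settles $n=2$. \qed

\section{Intersections of two quadrics}\label{sec:quadrics}

\subsection{Maximal linear subspaces}

Let $X\subset\PP^{2g+1}$ be a smooth complete intersection of two
quadrics, with $g\geq2$. Then $d=2g-1$ and $m=g-1$, and $d\equiv1\pmod4$
if and only if $g$ is odd. In suitable coordinates, $X$ is defined by
\[
\sum_{i=1}^{2g+2}x_i^2=\sum_{i=1}^{2g+2}\lambda_ix_i^2=0
\]
with distinct $\lambda_i$, see \cite{Re72}. Denote by $\cF$ the variety of
$g$-dimensional subspaces $\Lambda\subset\CC^{2g+2}$ with
$\PP(\Lambda)\subset X$. Below, dimensions of subspaces are dimensions of
vector spaces.

\subsubsection{Residuation}

Let $C$ be the hyperelliptic curve of genus $g$ parameterizing quadrics of
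the pencil together with a ruling. Let $C^\circ\subset C$ be the open
subset where the quadric is smooth. For $c\in C^\circ$ and
$\Lambda\in\cF$, there is a unique $(g+1)$-dimensional subspace
$P_c(\Lambda)\supset\Lambda$ in the ruling $c$.

Let $q$ be the equation of another quadric of the pencil. By the Lefschetz
theorem, $X$ contains no $\PP^g$, so $q$ is non-zero on $P_c(\Lambda)$. It
factors there as $q=\ell\bar\ell$, where $\ell$ and $\bar\ell$ are linear
forms and $\Lambda=\ker\ell$. Setting $\sigma_c(\Lambda)=\ker\bar\ell$
defines an algebraic family of involutions of $\cF$.

\begin{theorem}[\cite{Re72, Do80}, see also \cite{Wa18}]\label{thm:torsor}
The variety $\cF$ is a torsor under $J=\Pic^0(C)$, in such a way that
$\sigma_c\circ\sigma_{c'}$ is the translation by the class of $c-c'$.
\end{theorem}

\subsubsection{Explicit subspaces}

\begin{lemma}\label{lem:explicit}
There are $\Lambda,\Lambda'\in\cF$ with $\Lambda\cap\Lambda'=0$.
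Furthermore, the linear spaces $\PP(\Lambda)$ for $\Lambda\in\cF$ cover
$X$.
\end{lemma}

\begin{proof}
Given distinct numbers $\lambda_1,\dots,\lambda_N$, choose $\rho_i$ with
$\rho_i^2\prod_{j\neq i}(\lambda_i-\lambda_j)=1$. By Lagrange
interpolation, $\sum_i\rho_i^2p(\lambda_i)=0$ for every polynomial $p$ of
degree at most $N-2$. Hence for $2k+1\leq N$, the $k$-dimensional space
\begin{equation}\label{equ:vandermonde}
\big\{\big(\rho_1p(\lambda_1),\dots,\rho_Np(\lambda_N)\big):\deg p<k\big\}
\end{equation}
is isotropic for both $\sum x_i^2$ and $\sum\lambda_ix_i^2$.

Let $\Lambda$ be this space for $N=2g+2$ and $k=g$. Let $\Lambda'$ be
obtained from it by changing the signs of the first $g+1$ coordinates. A
vector in $\Lambda\cap\Lambda'$ gives polynomials $p,p'$ of degree less
than $g$ such that $p+p'$ and $p-p'$ each have $g+1$ roots. Thus
$\Lambda\cap\Lambda'=0$.

Next let $[x]\in X$, and let $x^\perp$ be the orthogonal of $x$ for all
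quadrics of the pencil. The pencil descends to $x^\perp/\CC x$, which has
dimension $2g-1$. Any two quadratic forms on a space of this dimension
have a common isotropic subspace of dimension $g-1$. Indeed, this holds
for a general pair by \eqref{equ:vandermonde}, and for all pairs since the
Grassmannian is proper. The preimage of such a subspace in $x^\perp$ is an
element of $\cF$ containing $x$.
\end{proof}

\subsection{The incidence locus}

Consider the closed subset
\[
I=\{(\Lambda,\Lambda')\in\cF\times\cF:\Lambda\cap\Lambda'\neq0\}.
\]
By Lemma~\ref{lem:explicit}, we have $I\neq\cF\times\cF$. The parity of
$g$ enters in the next statement.

\begin{proposition}\label{prop:invariance}
Suppose $g$ is odd. Then every irreducible component $D\subset I$ of
codimension one in $\cF\times\cF$ is invariant under the diagonal action
of $J$.
\end{proposition}

\begin{proof}
We begin with an observation. Let $\phi_c$ for $c\in C^\circ$ be an
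algebraic family of involutions of $\cF\times\cF$ such that
$\phi_c(D)\subset I$. Then $\phi_c(D)$ is one of the finitely many
components of $I$. As $C^\circ$ is irreducible, this component does not
depend on $c$. Hence $D$ is preserved by all $\phi_c\circ\phi_{c'}$. We
will combine this with Theorem~\ref{thm:torsor}, and with the fact that no
proper closed subgroup of $J$ contains all the classes $c-c'$.

Let $(\Lambda,\Lambda')$ be a general point of $D$, and let
$c\in C^\circ$.

\step{1}{The intersection $\Lambda\cap\Lambda'$ is one-dimensional}

Suppose that its dimension is at least two. It is contained in
$P_c(\Lambda')$, so it meets the hyperplane
$\sigma_c(\Lambda')\subset P_c(\Lambda')$ non-trivially. Thus the
observation applies to $\phi_c=\mathrm{id}\times\sigma_c$, and by symmetry
to $\phi_c=\sigma_c\times\mathrm{id}$. Then $D$ is invariant under
$J\times J$, which is impossible since $J\times J$ acts transitively.

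\step{2}{The residual subspaces meet}

Put $N=P_c(\Lambda)\cap P_c(\Lambda')$. Write $q=\ell\bar\ell$ on
$P_c(\Lambda)$ and $q=\ell'\bar\ell'$ on $P_c(\Lambda')$ as above. Then
$\Lambda\cap\Lambda'$ is cut out in $N$ by $\ell$ and $\ell'$, so
$1\leq\dim N\leq3$. Two maximal isotropic subspaces in the same ruling
meet in even codimension. Since $g+1$ is even, we get $\dim N=2$.

Consequently, $\ell|_N=\alpha\mu$ and $\ell'|_N=\alpha'\mu$ for a non-zero
linear form $\mu$ and scalars $(\alpha,\alpha')\neq(0,0)$. Dividing the
identity $\ell\bar\ell=\ell'\bar\ell'$ on $N$ by $\mu$, we find
\[
\alpha\,\bar\ell|_N=\alpha'\,\bar\ell'|_N.
\]
Hence $\bar\ell$ and $\bar\ell'$ vanish on a common non-zero vector of
$N$, that is, $\sigma_c(\Lambda)\cap\sigma_c(\Lambda')\neq0$. The
observation applied to $\phi_c=\sigma_c\times\sigma_c$ now proves the
proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadrics}}

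Choose a complete curve $T\subset J$ through the origin, and consider
\[
I_T=\{(\Lambda,\Lambda'):(\Lambda+t,\Lambda'+t)\in I
\text{ for some } t\in T\}.
\]
This set is closed since $T$ is complete. By
Proposition~\ref{prop:invariance}, a component of $I$ of codimension one
contributes only itself to $I_T$. Any other component has codimension at
least two, and sweeps out a subset of codimension at least one. Hence
$I_T\neq\cF\times\cF$.

The tuples $(\Lambda_1,\dots,\Lambda_n)$ with
$(\Lambda_i,\Lambda_j)\notin I_T$ for all $i\neq j$ therefore form a dense
open subset of $\cF^n$. For such a tuple,
\[
Z=\bigcup_{t\in T}\PP(\Lambda_1+t)\times\dots\times\PP(\Lambda_n+t)
\]
is a complete subvariety of $F(X,n)$. The products have dimension $nm$,
and are distinct for distinct $t$, so $\dim Z=nm+1$. Since $0\in T$ and
$\cF$ is irreducible, Lemma~\ref{lem:explicit} shows that a general point
of $X^n$ lies on such a $Z$. Together with the upper bound in
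Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:quadrics}. \qed

\end{document}
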